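\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\nk}[1]{\|#1\|_{(k)}}

\begin{document}
\title{Subdiffusion in lattice gases with conserved multipole moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider lattice gases with bounded occupation numbers whose moves conserve all moments of the particle distribution up to order $m$. They are predicted to relax with dynamical exponent $z=2(m+1)$. We prove this for every $m$ and in every dimension $d$, once the range of the moves exceeds a threshold. For $d\ge2$ the threshold does not depend on the density. For $d<z$ we show that the density autocorrelation is of order $t^{-d/z}$, and that the correlation function has the predicted scaling form up to an error that vanishes as the range grows.
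\end{abstract}
\maketitle

\section{Introduction}

A multipole-conserving lattice gas is a particle system on $\Z^d$ with at most $S$ particles per site. The particles in a cube of side $R$ may be rearranged, provided that all moments $\sum_x x^\beta\eta(x)$ of degree $|\beta|\le m$ are unchanged. For $m=0$ this is an exclusion process. For $m=1$ the center of mass is also conserved, so a particle can step to the right only if a nearby particle steps to the left, and an isolated particle cannot move. These models come from the physics of fractons and of strongly tilted optical lattices \cite{Sala,KHN,Bakr}.

Our subject is the relaxation of density fluctuations. The theory of \emph{fracton hydrodynamics} \cite{GLN,Feldmeier,MKH,ILN} predicts that the heat equation is replaced by
\begin{equation}\label{eq:hydro}
\partial_t u=-D\,(-\Delta)^{m+1}u,
\end{equation}
or by an anisotropic equation of the same order. A density wave of wave vector $k$ should then decay in a time of order $|k|^{-z}$, where $z=2(m+1)$, and the autocorrelation of a site should decay as $t^{-d/z}$. The simulations of \cite{Feldmeier} in one dimension give $t^{-0.248}$ for $m=1$ and $t^{-0.170}$ for $m=2$, and the value $z=4$ has been observed with cold atoms \cite{Bakr}.

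Half of this prediction is easy: a density wave, used as a test function, shows that relaxation cannot be faster (see \cite{MPHC}). The difficulty is to show that it is not slower. Fourth order equations have been derived for models with continuous, unconstrained spins \cite{Nishikawa,Savu}. For the lattice gases we know of no published proof of the prediction, for any $m\ge1$.

Some assumption is needed. At every finite range, the configurations with given moments split into many classes that the dynamics does not connect \cite{Sala,KHN}. For $d=m=1$ and densities below $1/(R-2)$, a typical configuration contains permanent blockages and there is no transport \cite{MKH,Pozderac,CSP}. What happens in higher dimensions, or with more conserved moments, is raised as a question in \cite[Section XI]{CSP}. Even when typical configurations are connected, a large empty region is frozen until it is opened from outside, and such regions could dominate the relaxation.

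The Kob--Andersen model presents similar obstacles. Shapira \cite{Shapira} proved that its diffusion coefficient is positive by comparing its variational formula with that of an auxiliary process with long jumps. Each long jump is carried out by a \emph{multistep move}, a sequence of allowed transitions made possible by a droplet, and the price of the comparison is set by the length of the move and the information it loses. The moves come from \cite{TBF,MST,ES}. We follow this plan. Our long jump resamples a whole cube given its moments, and we carry it out at a price that is exponential in the volume with an arbitrarily small rate.

In \cite{Shapira} the auxiliary process is related to a random walk on a percolation cluster, which is known to be diffusive. Here no such result is available, and we replace it by an exact identity. The product measures whose chemical potential is a polynomial of degree $m$ are all reversible. We construct a quasi-local function $g$ that is an unbiased estimator of the chemical potential under these measures. Its differences of order $m+1$ then have zero mean under all of them, and the multistep moves turn this into a representation of these differences as sums of currents. This is a microscopic form of the constitutive law behind \eqref{eq:hydro}. For a dual variational principle in the diffusive setting, see \cite{Thomson}.

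\section{Model and main result}

Fix integers $d,m,S\ge1$, and set $n=m+1$ and $z=2n$. The configuration space is $\{0,\dots,S\}^{\Z^d}$. For $\rho\in(0,S)$, let $\mu$ be the product measure with marginal $\nu(s)\propto e^{\lambda s}$, where $\lambda$ is chosen so that the mean is $\rho$. Let $\chi$ be the variance of $\nu$, and write $\bar\eta=\eta(0)-\rho$. The norm of $L^2(\mu)$ is denoted by $\|\cdot\|$, and $\tau_x$ is the translation that maps $\eta(0)$ to $\eta(x)$. Intervals are intervals of integers unless they are domains of integration or of wave vectors, and $\N=\{0,1,\dots\}$.

The \emph{moments} of a finitely supported vector $w:\Z^d\to\R$ are
\[
w_\beta=\sum_x w(x)\prod_{i=1}^d\binom{x_i}{\beta_i},\qquad \beta\in\N^d,\ |\beta|\le m.
\]
We write $w\equiv w'$ if the moments agree, that is, if $\sum_xP(x)w(x)=\sum_xP(x)w'(x)$ for all polynomials $P$ of degree at most $m$. The classes of $\equiv$ in $\{0,\dots,S\}^\Lambda$ are the \emph{sectors} of the finite set $\Lambda$. Let $\Pi_\Lambda$ be the conditional expectation given the sector of $\Lambda$ and the configuration outside $\Lambda$. It is the uniform average over the sector. With $B_R=[0,R)^d$, the dynamics of range $R$ has generator
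\begin{equation}
\mathcal L=-\sum_{x\in\Z^d}\nabla_x,\qquad \nabla_x=1-\Pi_{x+B_R}.
\end{equation}
Local functions form a core \cite{Liggett}, the measure $\mu$ is reversible, and the Dirichlet form is $\mathcal E(F)=\sum_x\|\nabla_xF\|^2$. We study
\[
\cC(x,t)=\mu\big[\tau_x\bar\eta\;e^{t\mathcal L}\bar\eta\big],\qquad
\hat\cC(k,t)=\sum_xe^{ik\cdot x}\cC(x,t).
\]
With $H_k(x)=(k\cdot x)^n/n!$, the analogue of the diffusion coefficient is
\begin{equation}\label{eq:D}
D(k)=\frac1\chi\inf_f\Big\|\nabla_0\Big(\sum_xH_k(x)\eta(x)+\sum_x\tau_xf\Big)\Big\|^2,
\end{equation}
where $f$ ranges over real local functions. Only finitely many terms of the sums contribute. The infimum is a quadratic form in $H_k$, so $D$ is a homogeneous polynomial of degree $z$.

\begin{thm}\label{thm:main}
There is $R_0$ such that for every $R\ge R_0$ there are $c,C>0$ for which the following holds. For all $t\ge1$ and $k\in[-\pi,\pi]^d\setminus\{0\}$,
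\begin{gather}
c|k|^z\le D(k)\le C|k|^z,\label{eq:mainD}\\
\chi e^{-Ct|k|^z}\le\hat\cC(k,t)\le\frac{C}{t|k|^z}+Ct^{-d/(d+z)}.\label{eq:mainS}
\end{gather}
If $d<z$, which is always the case for $d\le3$, then also
\begin{equation}\label{eq:mainC}
ct^{-d/z}\le\cC(0,t)\le Ct^{-d/z}.
\end{equation}
For $d\ge2$ the threshold $R_0$ depends only on $d$, $m$ and $S$, and not on $\rho$.
\end{thm}

By \eqref{eq:mainS}, the half-life of the mode $k$ is of order $|k|^{-z}$. The second theorem compares $\cC$ with the fundamental solution of the hydrodynamic equation,
\[
p(x,t)=\int_{\R^d}e^{-ik\cdot x-tD(k)}\frac{dk}{(2\pi)^d}.
\]

\begin{thm}\label{thm:shape}
As $R\to\infty$ we have $D(k)\sim R^{z+d}\min_P\int_{[0,1]^d}(H_k-P)^2$, where $P$ ranges over polynomials of degree at most $m$, and
\begin{equation}\label{eq:shapek}
\lim_{R\to\infty}\limsup_{k\to0}\,\sup_{t\ge0}\big|\hat\cC(k,t)-\chi e^{-tD(k)}\big|=0.
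\end{equation}
If $d<z$, then also
\begin{equation}\label{eq:shapex}
\lim_{R\to\infty}\limsup_{t\to\infty}\,\sup_{x\in\Z^d}\frac{|\cC(x,t)-\chi\,p(x,t)|}{p(0,t)}=0.
\end{equation}
\end{thm}

\begin{rem}
For $d=1$ the threshold has to depend on $\rho$, because of the blockages mentioned in the introduction. We do not identify the best threshold, and we do not prove that the errors in Theorem \ref{thm:shape} vanish at fixed $R$.
\end{rem}

\section{Proof of the lower bound}\label{sec:lower}

We begin with the lower bounds on the correlations, and with notation that is used throughout. A vector $w$ is identified with the Laurent polynomial $\sum_xw(x)X^x$, so that products are convolutions. We set
\[
\partial^\alpha=\prod_i(X_i-1)^{\alpha_i},\qquad w*f=\sum_xw(x)\tau_xf,\qquad \hat w(k)=\sum_xw(x)e^{-ik\cdot x}.
\]
Let $e_{k,N}(x)=N^{-d/2}e^{ik\cdot x}\mathbf 1_{B_N}(x)$. For a centered function $f$ define
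\[
\nk f^2=\sum_xe^{ik\cdot x}\mu\big[\tau_xf\,\overline f\,\big]=\lim_{N\to\infty}\|e_{k,N}*f\|^2.
\]
Write $U_t=e^{t\mathcal L/2}$. We apply this seminorm only to functions that are approximated in $L^2$ by functions of $[-\ell,\ell]^d$ with an error smaller than any power of $\ell$, so the series converges absolutely. For images under $U_t$ this is the usual finite speed of propagation. The quantity $\nk{U_tf}$ is nonincreasing in $t$, and
\begin{equation}\label{eq:fourier}
\hat\cC(k,t)=\nk{U_t\bar\eta}^2,\qquad \nk{w*f}=|\hat w(k)|\,\nk f,\qquad \|f\|^2=\int_{[-\pi,\pi]^d}\nk f^2\frac{dk}{(2\pi)^d}.
\end{equation}

\begin{claim}\label{cl:lower}
We have $\hat\cC(k,t)\ge\chi e^{-Ct|k|^z}$. Moreover, if $k\to0$, $k/|k|\to e$ and $t|k|^z\to s<\infty$, then $\liminf\hat\cC(k,t)\ge\chi e^{-sD(e)}$.
\end{claim}

\begin{proof}
Let $f$ be real, local and centered, and put $F=\bar\eta+(i|k|)^nf$. Jensen's inequality for the spectral measure of $e_{k,N}*F$ gives, as $N\to\infty$,
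\[
\nk{U_tF}^2\ge\nk F^2\exp\Big(-t\Big\|\nabla_0\sum_xe^{ik\cdot x}\tau_xF\Big\|^2\Big/\nk F^2\Big).
\]
The operator $\nabla_0$ annihilates $\sum_xP(x)\eta(x)$ when $P$ has degree at most $m$. Taylor's formula for $e^{ik\cdot x}$, with $f=0$, gives the first statement. For the second, it shows that $(i|k|)^{-n}\nabla_0\sum_xe^{ik\cdot x}\tau_xF$ converges to the function in \eqref{eq:D}, with $H_e$ in place of $H_k$. Since $\nk{F-\bar\eta}\to0$, it remains to optimize over $f$.
\end{proof}

Integrating over $k$ gives the lower bound in \eqref{eq:mainC}.

\section{Multistep moves}\label{sec:moves}

The upper bound rests on the following comparison between the dynamics and the resampling of a whole cube. Let $\eta\in\{0,\dots,S\}^\Lambda$ have law $\mu$, and let $\eta'$ be uniform in the sector of $\eta$.

\begin{prop}\label{prop:compare}
There is $c_0>0$ such that for every $\omega>0$ there is a range $R=R_0$ with the following property. Every large enough cube $\Lambda$ whose side is a power of $2$ has an event $\cG\subset\{0,\dots,S\}^\Lambda$ with $\mu(\cG^c)\le e^{-c_0|\Lambda|}$, such that for all real functions $F$ on $\{0,\dots,S\}^\Lambda$,
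\[
\mathbb E\big[(F(\eta)-F(\eta'))^2;\ \eta,\eta'\in\cG\big]\le e^{\omega|\Lambda|}\sum_{x:\,x+B_{R}\subset\Lambda}\|\nabla_xF\|^2.
\]
For $d\ge2$, the range $R_0$ depends only on $d$, $m$ and $S$.
\end{prop}

It is essential that $c_0$ does not depend on $\omega$. In this section vectors are integer valued, and $C$ denotes constants that depend only on $d$, $m$ and $S$.

\begin{defn}[multistep move]
A step from $\xi$ to $\xi'$ is \emph{legal} if $\xi\equiv\xi'$ and $\xi'-\xi$ is supported in a cube of side $R$. A \emph{multistep move} is a finite sequence of legal steps. Its \emph{width} is the largest number of sites at which one of its configurations differs from the initial one.
\end{defn}

The width controls the loss of information in the sense of \cite{Shapira}, since the initial configuration lies in a Hamming ball around the current one.

\subsection{Gadgets and bricks}

We first ignore the bounds on the occupation numbers.

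\begin{defn}[gadget]
A \emph{gadget} at $x$ is a vector $a=X^x-X^x\prod_{l=1}^n(1-X^{u_l})$, where the sums $u_I=\sum_{l\in I}u_l$ over nonempty sets $I$ are distinct and have no zero coordinate. Thus $a\equiv\delta_x$, and $a$ takes the values $\pm1$ on a support of $2^n-1$ sites. The gadget is \emph{on} in $\eta$ if $\eta=\max(a,0)$ on this support, and \emph{off} if $\eta=\max(-a,0)$ there.
\end{defn}

Switching a gadget on has the same effect on the moments as adding a particle at $x$. This is the construction behind Prouhet's equal sums of powers.

\begin{lem}\label{lem:gadget}
There is $\delta_0>0$ such that for every large enough cube $Q$, every $x\in Q$, and every $A\subset Q$ with $|A|\le\delta_0|Q|$, some gadget at $x$ is supported in $Q\setminus A$.
\end{lem}

\begin{proof}
Let $L$ be the side of $Q$ and $M=\lfloor(L-1)/2n\rfloor$. Up to reflections, $x+[0,nM]^d\subset Q$. Choose the $u_l$ independently and uniformly in $[1,M]^d$. Each $u_I$, and each difference of two of them, takes a given value with probability at most $M^{-d}$. The probability of failure is therefore at most $(2^n|A|+4^n)M^{-d}$, which is less than $1$ for suitable $\delta_0$.
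\end{proof}

\begin{lem}\label{lem:bricks}
Let $Q=\prod_i[0,L_i)$ with all $L_i>n$, let $L^\beta=\prod_iL_i^{\beta_i}$, and let $A\ge1$.
\begin{enumerate}
\item[(a)] If $|w_\beta|\le AL^\beta$ for all $|\beta|\le m$, then $w\equiv w'$ for some $w'$ supported in $Q$ with $\|w'\|_1\le CA$.
\item[(b)] Let $w\equiv w'$ be supported in $Q$, with $\ell^1$ norms at most $A$. Then they are joined by a sequence of vectors supported in $Q$, with $\ell^1$ norms at most $CA$, whose increments have the form $\pm X^x\partial^\alpha$ with $|\alpha|=n$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{brick} of order $p\le n$ is a vector $\pm X^x\prod_{l=1}^p(X_{i_l}^{a_l}-1)$, with $a_l\ge1$, that is supported in $Q$. Its type is $\beta=\sum_le_{i_l}$ and its volume is $\prod_la_l$. Its moments of degree at most $p$ vanish, except for the moment $\beta$, which is the signed volume. Up to its sign, the brick is a sum of unit bricks,
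\[
\sum_{0\le s_l<a_l}X^{x+\sum_ls_le_{i_l}}\,\partial^\beta .
\]
For $p\ge1$, every initial segment of this sum in the lexicographic order of $(s_l)$ is a sum of at most $p$ bricks. So a brick can be \emph{peeled}, one unit at a time, through vectors of bounded norm.

(a) Suppose that the moments of $w$ of degree less than $p$ vanish. For $|\beta|=p$, the brick of type $\beta$ with $x=0$ and $a_l=\lfloor(L_{i_l}-1)/n\rfloor$ has volume at least $(2n)^{-n}L^\beta$. At most $CA$ copies of it and one initial segment reproduce $w_\beta$. After subtracting these, the moments of degree $p$ vanish and the others are at most $CAL^\beta$. Repeat up to $p=m$. Note that only bricks of order at least $p$ are used.

(b) We show, by downward induction on $p$, that a sum $w\equiv0$ of at most $A$ bricks of order at least $p$ can be joined to $0$ as required. The case $p=0$, applied to $w-w'$, is the statement. For $p=n$, peel the bricks.

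For $p<n$, write $w=u+v$, where $u$ collects the bricks of order $p$. In each type the signed volumes in $u$ add up to zero. We can therefore peel a positive and a negative unit of the same type at each step, and obtain $u=u^0,u^1,\dots,u^T=0$ with $\|u^t\|_1\le CA$. Each difference $u^t-u^{t+1}=(X^y-X^{y'})\partial^\beta$ is a sum of at most $d$ bricks of order $p+1$. The moments of $u^t$ of degree at most $p$ vanish, so by the proof of (a) we have $-u^t\equiv v^t$, a sum of at most $CA$ bricks of order larger than $p$. Take $v^0=v$. The induction hypothesis applies to each difference $(u^t+v^t)-(u^{t+1}+v^{t+1})$, and finally to $v^T$.
\end{proof}

In particular, if $y$ is within distance $L$ of a cube of side $s\in(n,L]$, then
\begin{equation}\label{eq:far}
\delta_y\equiv w\quad\text{for some $w$ supported in the cube, with }\|w\|_1\le C(L/s)^m.
\end{equation}
We also use the Steinitz lemma \cite{GS}: vectors of norm at most $1$ in an $N$-dimensional normed space, whose sum is zero, can be ordered so that all partial sums have norm at most $N$.

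\subsection{Prepared boxes}

We now realize the sequences of Lemma \ref{lem:bricks} on a sparse set of sites. Tile $\Z^d$ by \emph{blocks} of side $b$, a power of $2$. Given a $b\Z^d$-periodic set $Z$ and a periodic $\zeta:Z\to\{0,1\}$, call a union of blocks $Q$ \emph{prepared} if the configuration equals $\zeta$ on $Z\cap Q$.

\begin{lem}\label{lem:prepared}
For every $\eps>0$ and all large $b$, there are such $Z$ and $\zeta$, with $Z$ of density at most $\eps$, for which the following holds with $R=2b$. Let $Q$ be a box made of blocks, prepared in two configurations $\xi\equiv\xi'$. Suppose that outside $Q$ the difference $\xi'-\xi$ is either $0$ or $\pm\delta_y$, with $y$ in a block adjacent to $Q$. Then some multistep move leads from $\xi$ to $\xi'$ and modifies only $Z\cap Q$ and the sites where $\xi\ne\xi'$.
\end{lem}

\begin{proof}
Let $\kappa$ be a large constant depending on $d,m,S$. Put each site of a block in $Z$ with probability $\eps/2$, and choose $\zeta$ uniformly. By Lemma \ref{lem:gadget}, each site has at least $\delta_02^{-n}b^d$ disjoint gadgets in the block. So for large $b$ there is an outcome of density at most $\eps$ in which every site has $2^n\kappa$ disjoint gadgets inside $Z$ that are on in $\zeta$, and as many that are off.

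Given $w$ with $\|w\|_1\le\kappa$, choose disjoint gadgets in the appropriate state, one for each unit of $w$, and let $\widetilde w$ be the effect of switching them. In each block, let the choice depend only on the restriction of $w$ to that block. Then $\widetilde w$ is supported in $Z$, and $\widetilde w\equiv w$ in each block. On a prepared box, passing from $\zeta+\widetilde w$ to $\zeta+\widetilde{w'}$ is a legal step whenever $w'-w=\pm X^x\partial^\alpha$ with $|\alpha|=n$. We think of $w$ as a debt held by $Z$.

Write $\xi'-\xi=e+v$, where $e\in\{0,\pm\delta_y\}$ and $v$ is supported in $Q\setminus Z$. By \eqref{eq:far}, $-e\equiv w^0$ for a vector $w^0$ of norm at most $C$ in a block of $Q$ adjacent to that of $y$ (take $w^0=0$ if $e=0$). The first step adds $e+\widetilde{w^0}$.

Now $v\equiv w^0$. Take the corner of $Q$ as the origin, and divide the moment $\beta$ by $L^\beta$. Apply the Steinitz lemma to the moments of the vectors $v(x)\delta_x$ and of $-w^0$, and then drop $-w^0$. This orders the sites so that the partial sums $v^t$ of $v$ satisfy $|v^t_\beta|\le CL^\beta$. By Lemma \ref{lem:bricks}(a), choose $w^t\equiv w^0-v^t$ in $Q$ with norm at most $C$, the last one being $0$. From $\xi+e+v^t+\widetilde{w^t}$, Lemma \ref{lem:bricks}(b) changes the debt to $w^{t+1}+(v^{t+1}-v^t)$. One step inside a block then transfers $v^{t+1}-v^t$ from the debt to its own site. All the debts have norm at most $C$, and this fixes $\kappa$.
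\end{proof}

From now on $\eps<\delta_0/2$ is a small power of $2$, to be chosen in terms of $\omega$, and $R=2b$. If $d=1$, we take $Z$ of density at most $\eps$, with $b$ large. If $d\ge2$, we fix $b$ and a set $Z$ of density at most $\delta_0/2$, depending only on $d,m,S$. All cubes are dyadic cubes made of blocks.

\begin{defn}[rich cube]
A cube $Q$ is \emph{rich} if every $x\in Q$ has $\gamma|Q|$ disjoint gadgets in $Q\setminus Z$ that are on, and as many that are off.
\end{defn}

By Lemma \ref{lem:gadget}, each $x$ has $\delta_02^{-n-1}|Q|$ disjoint gadgets in $Q\setminus Z$. Chernoff's bound gives $\gamma,c_1>0$, depending on $\rho$ but not on $Z$, such that for large $Q$,
\begin{equation}\label{eq:rich}
\mu(Q\text{ is not rich})\le e^{-2c_1|Q|}.
\end{equation}
As long as fewer than $\gamma|Q|$ sites of a rich cube have been modified or reserved, an unused gadget in either state is available at every site. For each large side length we fix one configuration that is both rich and prepared, and call it \emph{standard}.

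\subsection{Droplets}

For $d\ge2$ and small $\rho$ there may not be enough particles to prepare a whole cube. Instead, a small standard cube serves as a droplet, and reaches distant sites by growing thin arms.

\begin{defn}[ready cube]
Let $Q$ be a cube of side $L$. If $d=1$, set $Y(Q)=Z\cap Q$, and call $Q$ \emph{ready} if it is prepared. If $d\ge2$, set $\vartheta=1/(m+d)$, and let $s$ be the largest power of $2$ below $L^{1-\vartheta^2/2}$. Let $Y(Q)$ be the cube of side $s$ whose lowest corner is the center of $Q$, and call $Q$ \emph{ready} if $Y(Q)$ is standard.
\end{defn}

\begin{lem}\label{lem:droplet}
Let $d\ge2$, fix $A$, and let $L$ be large enough. Let $Q'$ be $Q$ or its dyadic parent. Suppose that $Q$ is ready in two configurations $\xi\equiv\xi'$ that differ in at most $A$ sites, all in $Q'$. Then some multistep move leads from $\xi$ to $\xi'$ and modifies at most $2s^d$ sites, all in $Q'$.
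\end{lem}

\begin{proof}
Write $Y=Y(Q)$. Tile $Q'$ by \emph{cells} whose side $s'$ is the largest power of $2$ below $L^{1-\vartheta}$. Choose a tree of at most $CAL/s'$ cells, in which neighbors share a face, that is rooted at a cell in $Y$ and covers the sites where $\xi\ne\xi'$. Its union $T$ has at most $CAL^{d-\vartheta}$ sites.

Starting from $\xi$, we make the cells of $T$ standard, parents before children, by at most $S|T|$ changes of the form $\pm\delta_y$. Each change is compensated in the end by switching $C(L/s)^m$ unused gadgets in $Y\setminus T$, according to \eqref{eq:far}. There are enough of them, because
\[
|T|\,(L/s)^m/s^d\le CAL^{-\vartheta}(L/s)^{m+d}\le CAL^{-\vartheta/2}.
\]
A standard cell is prepared, so $Y$ stays prepared throughout.

A change in the root is made by Lemma \ref{lem:prepared} in $Y$. Any other cell is treated one layer of blocks at a time, starting from the face it shares with its parent. Apply Lemma \ref{lem:prepared} in the box formed by the parent and the finished layers, and compensate the change by $C(L/s')^m$ gadgets of the parent. These are available, since $(L/s')^m/s'^d\le CL^{1-d}$. Next apply the lemma in the union of the parent and the grandparent, to restore the parent and move the compensation to the grandparent. Continue up to the root, and from there move it to $Y\setminus T$.

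Do the same starting from $\xi'$. The two resulting configurations have the same moments and agree outside $Y$, so Lemma \ref{lem:prepared} in $Y$ connects them. Only $Y\cup T$ has been modified.
\end{proof}

\begin{defn}[good cube]
If $d=1$, let $L_0=b$, and call a cube of side $L_0$ \emph{good} if it is rich. If $d\ge2$, let $L_0$ be large, depending on $\rho$ but not on $\eps$, and call a cube of side $L_0$ \emph{good} if it is ready. A larger cube is \emph{good} if it is rich and one of its $2^d$ children is good.
\end{defn}

\begin{claim}\label{cl:good}
There is $c_0>0$, independent of $\eps$, such that $\mu(\Lambda\text{ is not good})\le e^{-c_0|\Lambda|}$.
\end{claim}

\begin{proof}
Let $q_j$ be this probability for the side $2^jL_0$, and let $x_j=\exp(-2c_12^{jd}L_0^d)$. By \eqref{eq:rich} and independence, $q_j\le x_j+q_{j-1}^{2^d}$. Hence $q_j+2x_j\le(q_{j-1}+2x_{j-1})^{2^d}$, and $q_j\le(q_0+2x_0)^{2^{jd}}$. If $d=1$, then $q_0+2x_0\le3x_0\le e^{-c_1b}$ for large $b$, and we take $c_0=c_1$. If $d\ge2$, then $1-q_0\ge e^{-O(s^d)}$ with $s=o(L_0)$, so $q_0+2x_0<1$ for large $L_0$.
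\end{proof}

\begin{claim}\label{cl:start}
Let $\eps$ be small enough, and let $\Lambda=[0,L)^d$ be large and good. Then some multistep move in $\Lambda$, of width at most $C\eps|\Lambda|$, makes $\Lambda$ ready and $W=[0,\eps L)^d$ standard.
\end{claim}

\begin{proof}
Let $Q_0\subset Q_1\subset\dots\subset\Lambda$ be a chain of good cubes, where $Q_i$ has side $2^iL_0$. We make them ready in turn, by changes of the form $\pm\delta_y$.

Suppose $d=1$. In $Q_0$, a change at $y\in Z$ together with the switch of one gadget at $y$ is a legal step. Once $Q_i$ is prepared, extend the prepared interval block by block until it is $Q_{i+1}$. Each change is compensated by $C$ unused gadgets of $Q_i$, using \eqref{eq:far} and Lemma \ref{lem:prepared}. By then at most $C\eps|Q_i|<\gamma|Q_i|$ sites have been modified, so the gadgets are available.

Suppose $d\ge2$. Once $Q_i$ is ready, make $Y(Q_{i+1})$ standard. Combine each change at $y$ with the switch of an unused gadget at $y$ in $Q_{i+1}$ that avoids the two disjoint cubes $Y(Q_i)$ and $Y(Q_{i+1})$. Lemma \ref{lem:droplet} carries this out, with $A=2^n$. The number of sites that differ from the initial configuration is at all times at most $C\sum_{l\le i+1}|Y(Q_l)|=o(|Q_{i+1}|)$. So the gadgets are available if $L_0$ is large.

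In both cases, finish by making $W$ standard in the same way, with one gadget in $\Lambda\setminus(W\cup Y(\Lambda))$ for each change, using Lemma \ref{lem:prepared} or Lemma \ref{lem:droplet}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:compare}}

We count paths with the complementary encoding of Jerrum and Sinclair \cite{JS}. Ordering the changes so as to keep linear constraints balanced is an idea used by Morris and Sinclair \cite{MS}.

Let $\cG$ be the event that $\Lambda$ is good. Fix a partition of $\Lambda$ into \emph{chunks} of $1/\eps$ sites. Let $\eta,\eta'\in\cG$ lie in a sector $\Sigma$, and let $\xi,\xi'$ be the configurations reached from them in Claim \ref{cl:start}. The difference $\xi'-\xi$ vanishes on $W\cup Y(\Lambda)$. By the Steinitz lemma, the chunks can be ordered so that its restriction $v^t$ to the first $t$ chunks satisfies $|v^t_\beta|\le C\eps^{-1}L^{|\beta|}$.

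By Lemma \ref{lem:bricks}(a), $v^t$ is equivalent to a vector in $W$ whose norm is bounded independently of $L$. Switching boundedly many gadgets of $W$ therefore turns $\xi+v^t$ into a configuration $\sigma_t\in\Sigma$, and $\xi'-v^t$ into a configuration $\sigma_t^*\in\Sigma$. Nothing is switched at the first and last $t$. Consecutive $\sigma_t$ differ in boundedly many sites, so Lemma \ref{lem:prepared} or Lemma \ref{lem:droplet} connects them. This gives a multistep move from $\eta$ through $\xi$ and $\xi'$ to $\eta'$, from which we erase the loops.

For a union of chunks $I$, let $\eta^I$ equal $\eta'$ on $I$ and $\eta$ elsewhere. Every configuration $\sigma$ of the move has the following property. There are a union of chunks $I$ and some $\sigma^*\in\Sigma$ such that $\sigma$ differs from $\eta^I$, and $\sigma^*$ differs from $\eta^{\Lambda\setminus I}$, in at most $C\eps|\Lambda|$ sites. Indeed, in the three parts of the move we take $\sigma^*=\eta'$, $\sigma_t^*$ and $\eta$ respectively. Set
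\[
V=2^{\eps|\Lambda|}\sum_{l\le C\eps|\Lambda|}\binom{|\Lambda|}{l}S^l.
\]
The move has at most $V$ steps. The triple $(I,\eta^I,\eta^{\Lambda\setminus I})$ determines $(\eta,\eta')$, so a given $\sigma$ lies on the moves of at most $V^2|\Sigma|$ pairs.

Let $\Gamma=\sum_{x+B_R\subset\Lambda}(\nabla_xF)^2$. A legal step satisfies $(F(\sigma)-F(\sigma'))^2\le2\Gamma(\sigma)+2\Gamma(\sigma')$. By the Cauchy--Schwarz inequality,
\[
\frac1{|\Sigma|^2}\sum_{\eta,\eta'\in\Sigma\cap\cG}(F(\eta)-F(\eta'))^2\le\frac{4V^3}{|\Sigma|}\sum_{\sigma\in\Sigma}\Gamma(\sigma).
\]
Choose $\eps$ so that $4V^3\le e^{\omega|\Lambda|}$ for large $\Lambda$, and average over $\Sigma$. \qed

\section{Proof of the upper bound}\label{sec:upper}

From here on, constants may depend on $\rho$.

\subsection{Estimating the chemical potential}

Let $P$ denote a real polynomial of degree at most $m$, and let $\langle u\rangle$ be the representative of $u$ modulo $2\pi$ in $(-\pi,\pi]$. With $\varphi(u)=\sum_s\nu(s)e^{ius}$, let $\mu^P$ be the complex product measure whose marginal at $y$ is $\nu(s)e^{iP(y)s}/\varphi(P(y))$. It has chemical potential $\lambda+iP$. We use it only on sites where $\langle P(y)\rangle$ is small, so that $\varphi(P(y))\ne0$.

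\begin{defn}[symbol]
Let $\Lambda_j$ be nested cubes of side $2^j$ that contain the origin. A function $f\in L^4(\mu)$ has \emph{symbol} $\Phi(P)$ along $(\Lambda_j)$ if there are $\delta,c,C>0$ and functions $f_j$ of the configuration in $\Lambda_j$ such that, for large $j$,
\[
\|f-f_j\|_{L^4}\le Ce^{-c|\Lambda_j|},\qquad |\mu^P[f_j]-\Phi(P)|\le Ce^{-c|\Lambda_j|},
\]
the second bound holding whenever $|\langle P\rangle|\le\delta$ on $\Lambda_j$.
\end{defn}

The next construction is unbiased estimation by sequential sampling, in the spirit of \cite{GMS}. The gadgets at the origin supply infinitely many independent samples of the chemical potential there.

\begin{lem}\label{lem:estimator}
Let $\Psi$ be real analytic near $0$, with $\Psi(0)=0$. There is a real centered function of the sites in $[1,\infty)^d$ that has symbol $\Psi(i\langle P(0)\rangle)$ along $\Lambda_j=[0,2^j)^d$.
\end{lem}

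\begin{proof}
By Lemma \ref{lem:gadget}, there is a sequence of disjoint gadgets at $0$ of which, for large $j$, the first $N_j=\lfloor\delta_02^{-n}|\Lambda_j|\rfloor$ lie in $\Lambda_j$. Call a gadget \emph{active} if it is on or off. This has a fixed probability $2p_0>0$. Since $a\equiv\delta_0$, the ratio of the weights of on and off under $\mu^P$ is $e^{\lambda+iP(0)}$. So an active gadget is on with relative weight $q(iP(0))$, where $q(\theta)=e^{\lambda+\theta}/(1+e^{\lambda+\theta})$. Under $\mu$, the states of the successive active gadgets are independent coins with parameter $q(0)$, and they are independent of the set of active gadgets.

Expand $\Psi(\theta)=\sum_{l\ge1}c_l(q(\theta)-q(0))^l$, with $|c_l|\le A^l$. Let $Y_l$ be the average of the $l$-th group of $K$ coins, minus $q(0)$, where $K$ is so large that $A\|Y_l\|_{L^4}\le1/2$. Let $l_j=\lfloor p_0N_j/K\rfloor$, and let $E_j$ be the event that at least $Kl_j$ of the first $N_j$ gadgets are active. Define
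\[
f=\sum_{l\ge1}c_lY_1\cdots Y_l,\qquad f_j=\mathbf 1_{E_j}\sum_{l\le l_j}c_lY_1\cdots Y_l.
\]
Since $\mu(E_j^c)\le e^{-cN_j}$, the $L^4$ bound holds. Summing first over the states of the active gadgets gives
\[
\mu^P[f_j]=\mu^P(E_j)\sum_{l\le l_j}c_l\big(q(iP(0))-q(0)\big)^l.
\]
For small $\delta$ the sum is exponentially close to $\Psi(i\langle P(0)\rangle)$. Also $|\mu^P(E_j^c)|\le\mu(E_j^c)\max_{|u|\le\delta}|\varphi(u)|^{-2^nN_j}$, which is exponentially small.
\end{proof}

Let $g$ be the function obtained for $\Psi(\theta)=\theta$. Let $\varrho(\theta)$ be the mean occupation at chemical potential $\lambda+\theta$, so that $\varrho(0)=\rho$ and $\varrho'(0)=\chi$. Let $G$ be the reflection through the origin of the function obtained for $\Psi(\theta)=(\varrho(\theta)-\rho)/\theta-\chi$. It depends only on the sites in $O=(-\infty,-1]^d$, and in particular it is independent of $g$.

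\begin{claim}\label{cl:null}
For $|\alpha|=n$, the function $\partial^\alpha*g$ has symbol $0$ along $[0,2^j)^d$. The function
\begin{equation}\label{eq:split}
f^\circ=\bar\eta-\chi g-Gg
\end{equation}
has symbol $0$ along $[-2^{j-1},2^{j-1})^d$.
\end{claim}

\begin{proof}
Use the approximations $g_{j-1}$ and $G_{j-1}$. The first symbol is $i\sum_y\partial^\alpha(y)\langle P(y)\rangle$. It lies in $2\pi i\Z$ because $P$ has degree at most $m$, and its modulus is at most $2^n\delta$. So it vanishes for small $\delta$. For the second, $\mu^P[\eta(0)]=\varrho(i\langle P(0)\rangle)$, and both symbols and $L^4$ norms multiply for functions of disjoint sets of sites.
\end{proof}

\subsection{Decomposition into currents}

\begin{lem}\label{lem:sector}
If $f$ has symbol $0$, then $\|\Pi_{\Lambda_j}f_j\|_{L^1}\le Ce^{-c|\Lambda_j|}$.
\end{lem}

\begin{proof}
Choose $j'=j-O(1)$ with $|\Lambda_{j'}|\le\delta_0|\Lambda_j|/2$. We may replace $f_j$ by $f_{j'}$. The moments are integers, and the number of sectors is polynomial in $|\Lambda_j|$. By Fourier inversion it is enough to show that, for all $P$,
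\[
\Big|\mu\Big[f_{j'}\exp\Big(i\sum_{y\in\Lambda_j}P(y)\eta(y)\Big)\Big]\Big|\le Ce^{-c|\Lambda_j|}.
\]
If $|\langle P\rangle|\le\delta$ on $\Lambda_{j'}$, the left side is at most $|\mu^P[f_{j'}]|$, and we are done. Otherwise $|\langle P(x)\rangle|>\delta$ for some $x\in\Lambda_{j'}$. Every gadget $a$ at $x$ satisfies $P(x)=\sum_ya(y)P(y)$, so it contains a site with $|\langle P(y)\rangle|>2^{-n}\delta$. By Lemma \ref{lem:gadget}, there are more than $\delta_0|\Lambda_j|$ such sites in $\Lambda_j$. At least half of them lie outside $\Lambda_{j'}$, and each of these contributes a factor $|\varphi(P(y))|\le e^{-c}$.
\end{proof}

\begin{defn}[current]
A \emph{current} of range $R$ at $x$ is a function $J\in L^2(\mu)$ with $\Pi_{x+B_R}J=0$.
\end{defn}

A current of range $R$ is also a current of any larger range.

\begin{prop}\label{prop:currents}
There is $R_0$, as in Theorem \ref{thm:main}, such that each of the functions in Claim \ref{cl:null} can be written as $\sum_xJ_x$, where $J_x$ is a current of range $R_0$ at $x$ and $\|J_x\|\le Ce^{-c|x|}$. For $\partial^\alpha*g$ the sum is over $x\in\N^d$, and the $J_x$ depend only on the sites in $\N^d$.
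\end{prop}

\begin{proof}
Let $f$ be one of these finitely many functions. Apply Proposition \ref{prop:compare} in $\Lambda_j$ for $j\ge j_0$, with $\omega$ to be chosen. Let $T_j$ be the symmetric Markov operator that proposes a uniform configuration in the current sector of $\Lambda_j$, and accepts it if both configurations are in $\cG$. Then $\Pi_{\Lambda_j}T_j=\Pi_{\Lambda_j}$, $0\le1-T_j\le1$, and
\begin{equation}\label{eq:T}
\|T_jh-\Pi_{\Lambda_j}h\|_{L^1}\le3\|h\|\,e^{-c_0|\Lambda_j|/2}.
\end{equation}
Define $h_{j_0}=f_{j_0}$ and $h_{j+1}=T_jh_j+f_{j+1}-f_j$. These functions are bounded in $L^4$, and
\[
f_j=h_j+\sum_{j_0\le l<j}(1-T_l)h_l.
\]
In particular $\Pi_{\Lambda_j}h_j=\Pi_{\Lambda_j}f_j$. By \eqref{eq: T} and Lemma \ref{lem:sector}, $T_jh_j$ is exponentially small in $L^1$. Interpolating between $L^1$ and $L^4$ gives $\|h_j\|\le Ce^{-c_2|\Lambda_j|}$, where $c_2>0$ depends only on $f$ and $c_0$. We now fix $\omega$ to be the smallest $c_2$ among our functions, and this fixes $R_0$.

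We have shown that $f=\sum_j(1-T_j)h_j$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:compare}, every function $F$ of the configuration in $\Lambda_j$ satisfies
\[
\big|\mu[F\,(1-T_j)h_j]\big|\le Ce^{-c_2|\Lambda_j|/2}\Big(\sum_{x+B_{R_0}\subset\Lambda_j}\|\nabla_xF\|^2\Big)^{1/2}.
\]
By finite-dimensional duality, $(1-T_j)h_j=\sum_{x+B_{R_0}\subset\Lambda_j}\nabla_x\Theta^j_x$, where $\Theta_x^j$ is a function of the configuration in $\Lambda_j$ and $\|\Theta^j_x\|\le Ce^{-c_2|\Lambda_j|/2}$. Take $J_x=\sum_j\nabla_x\Theta^j_x$.
\end{proof}

Fix $R\ge R_0$. Let $\cJ$ be the space of sums $\sum_xJ_x$ of currents of range $R_0$ whose norms decay exponentially in $|x|$. For $f\in\cJ$, let $[f]_1$ and $[f]_2$ be the infima of the $\ell^1$ and $\ell^2$ norms of $(\|J_x\|)_x$, taken over all representations of $f$ as an absolutely convergent sum of currents of range $R$.

Since $\mu[J_xF]=\mu[J_x\nabla_xF]$, we have $|\mu[fF]|\le[f]_2\,\mathcal E(F)^{1/2}$. Taking $F=(\kappa-\mathcal L)^{-1}\overline f$ and letting $\kappa\downarrow0$ gives $\int_0^\infty\|U_tf\|^2dt\le[f]_2^2$. Young's inequality gives $[e_{k,N}*f]_2\le[f]_1$. By Fatou's lemma and monotonicity in $t$, we conclude that for $f\in\cJ$,
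\begin{equation}\label{eq:decay}
t\|U_tf\|^2\le[f]_2^2,\qquad t\nk{U_tf}^2\le\int_0^\infty\nk{U_sf}^2\,ds\le[f]_1^2.
\end{equation}
Apply this to $(X_i-1)^n*g$ for each $i$. By \eqref{eq:fourier},
\begin{equation}\label{eq:g}
\nk{U_tg}^2\le\min\Big(C,\frac{C}{t|k|^z}\Big).
\end{equation}

\subsection{The nonlinear term}

In view of \eqref{eq:split}, it remains to control $Gg$. We spread $g$ over a large region of $\N^d$, away from the sites on which $G$ depends.

\begin{claim}\label{cl:spread}
For every power of two $r$, there are vectors $\psi_r$ and $\phi_{\alpha,r}$ supported in $\N^d$ such that $1=\psi_r+\sum_{|\alpha|=n}\phi_{\alpha,r}\partial^\alpha$, $\|\psi_r\|_2\le Cr^{-d/2}$ and $\|\phi_{\alpha,r}\|_1\le Cr^n$. If $d<z$, then also $\|\phi_{\alpha,r}\|_2\le Cr^{n-d/2}$.
\end{claim}

\begin{proof}
Let $A_r=r^{-d}\mathbf 1_{B_r}$ and $\psi_r=1-(1-A_r)^n$. Then $\psi_1=1$ and $\|\psi_r\|_2\le C\|A_r\|_2=Cr^{-d/2}$. With $M_r=\prod_i(1+X_i^r)/2$ we have $A_{2r}=A_rM_r$, so
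\[
\psi_r-\psi_{2r}=A_r(1-M_r)\sum_{l=0}^{n-1}(1-A_{2r})^l(1-A_r)^{n-1-l}.
\]
Each of $1-M_r$, $1-A_r$ and $1-A_{2r}$ has the form $\sum_i(X_i-1)v_i$, with $v_i$ supported in $\N^d$ and $\|v_i\|_1\le2r$. Hence $\psi_r-\psi_{2r}$ is a combination of the $\partial^\alpha$, with coefficients of $\ell^1$ norm at most $Cr^n$ and $\ell^2$ norm at most $Cr^{n-d/2}$. Sum over the scales.
\end{proof}

Let $F\in L^2$ depend only on the sites in $O$. If $J_x$ is one of the currents of $\partial^\alpha*g$, or a translate of it by an element of $\N^d$, then $FJ_x$ is again a current, of norm $\|F\|\,\|J_x\|$. By Claim \ref{cl:spread} and Young's inequality, the function $F\cdot(g-\psi_r*g)$ belongs to $\cJ$, and
\begin{equation}\label{eq:spread}
[F\cdot(g-\psi_r*g)]_1\le C\|F\|r^n,\qquad [F\cdot(g-\psi_r*g)]_2\le C\|F\|r^{n-d/2},
\end{equation}
the second bound holding if $d<z$. Set $u_r=G\cdot(\psi_r*g)$.

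\begin{claim}\label{cl:ur}
We have $\sup_k\nk{u_r}\le Cr^{-d/2}$.
\end{claim}

\begin{proof}
Write $g=\sum_ig^i$ and $G=\sum_jG^j$ as sums of martingale differences along dyadic cubes. Thus $g^i$ is centered, depends on $[1,2^i]^d$, and has norm at most $Ce^{-c2^{i}}$, and the same holds for $G^j$ after reflection. Let $\ell=2^{\max(i,j)}$ and $h_y=G^j\tau_yg^i$ for $y\in\N^d$.

The covariance of $h_y$ and $\tau_xh_{y'}$ vanishes unless each factor of one product shares a site with a factor of the other. In that case the sets $\{0,y\}$ and $\{x,x+y'\}$ are within Hausdorff distance $2\ell$ in the maximum norm. Comparing coordinatewise minima and maxima gives $|x|_\infty\le2\ell$ and $|y-y'|_\infty\le4\ell$. Hence $\nk{\sum_y\psi_r(y)h_y}\le C\ell^d\|\psi_r\|_2\|g^i\|\,\|G^j\|$. Sum over $i$ and $j$.
\end{proof}

\begin{claim}\label{cl:irrelevant}
If $d<z$, then $\|U_t(Gg)\|^2=o(t^{-d/z})$ as $t\to\infty$.
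\end{claim}

\begin{proof}
For $F$ as above, split $Fg=F\cdot(\psi_r*g)+F\cdot(g-\psi_r*g)$ with $r$ of order $t^{1/z}$. The first term has norm at most $C\|F\|\,\|\psi_r\|_2$, and the second is controlled by \eqref{eq:decay} and \eqref{eq:spread}. So $\|U_t(Fg)\|^2\le C\|F\|^2t^{-d/z}$ for $t\ge1$.

If $F$ is a finite sum of currents of range $R_0$ whose cubes lie in $O$, then $Fg\in\cJ$ and $\|U_t(Fg)\|^2=O(1/t)$. It therefore suffices to show that such sums are dense among the centered functions of the sites in $O$.

Let $F$ be orthogonal to all of them, so that $F$ is invariant under legal steps in $O$. Take cubes $\Lambda_j$ increasing to $O$. By Proposition \ref{prop:compare}, $T_jF=F$, and by \eqref{eq:T}, $\Pi_{\Lambda_j}F\to F$. Hence $\Pi_\Lambda F=F$ for every finite $\Lambda\subset O$. Fix $y\in O$ and infinitely many disjoint gadgets at $y$ in $O$. For $s<S$, the function $F$ takes the same value with $\eta(y)=s+1$ and the $l$-th gadget off as with $\eta(y)=s$ and that gadget on. As $l\to\infty$, the effect of fixing the $l$-th gadget tends to $0$ in $L^2$. So $F$ does not depend on $\eta(y)$, and by Kolmogorov's zero--one law it is constant.
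\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\bar\eta=\chi g+(f^\circ+Gg-u_r)+u_r$. By \eqref{eq:decay}, \eqref{eq:g}, \eqref{eq:spread} and Claim \ref{cl:ur},
\[
\hat\cC(k,t)^{1/2}\le C|k|^{-n}t^{-1/2}+Cr^nt^{-1/2}+Cr^{-d/2}.
\]
Taking $r$ of order $t^{1/(d+z)}$ proves the upper bound in \eqref{eq:mainS}. Together with Claim \ref{cl:lower}, it gives $\chi e^{-sD(e)}\le C/s$ for all unit vectors $e$ and all $s>0$. So $D(e)\ge c$, and \eqref{eq:mainD} follows by homogeneity.

If $d<z$, integrating \eqref{eq:g} over $k$ gives $\|U_tg\|^2\le Ct^{-d/z}$. Since $\cC(0,t)=\|U_t\bar\eta\|^2$, the upper bound in \eqref{eq:mainC} follows from \eqref{eq:split}, \eqref{eq:decay} and Claim \ref{cl:irrelevant}. The lower bounds were proved in Section \ref{sec:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:shape}}

For large $R$, almost all the currents we need fit inside one cube $B_R$, and this makes the constant in \eqref{eq:decay} sharp. Define
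\[
D_0(k)=\min_P\sum_{x\in B_R}(H_k(x)-P(x))^2.
\]
Taking $f=0$ in \eqref{eq:D} gives $D\le D_0$. By Riemann sums, $D_0(k)\sim R^{z+d}\min_P\int_{[0,1]^d}(H_k-P)^2$, uniformly in the direction of $k$.

Fix a small $\delta>0$, and choose $r$ so that $\sup_k\nk{u_r}\le\delta\sqrt\chi$. Let $v=\bar\eta-u_r$, which does not depend on $R$. Since $v-\chi g\in\cJ$, we have $\partial^\alpha*v\in\cJ$ for $|\alpha|=n$.

\begin{claim}\label{cl:sharp}
For all large $R$ there is $k_0>0$ such that, for $0<|k|\le k_0$,
\[
\int_0^\infty\nk{U_tv}^2\,dt\le\frac{(1+3\delta)\chi}{D_0(k)}.
\]
\end{claim}

\begin{proof}
Let $e=k/|k|$, and let $B'$ be $B_R$ with a boundary layer of width $\lceil\sqrt R\rceil$ removed. Let $w$ be the restriction of $H_e$ to $B'$, minus its projection in $\ell^2(B')$ on the polynomials of degree at most $m$. Then $w\equiv0$ and $\sum_xw(x)H_e(x)=\|w\|_2^2$. Also $\|w\|_2^2\sim D_0(e)$ as $R\to\infty$.

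Expanding each monomial of $w$ to order $n$ about the corner of $B'$ gives $w=\sum_{|\alpha|=n}\phi_\alpha\partial^\alpha$, with $\phi_\alpha$ supported in $B'$ and $\|\phi_\alpha\|_1\le R^C$. So $w*v=\sum_\alpha\phi_\alpha*(\partial^\alpha*v)$ is a sum of currents of range $R_0$. Those whose cubes lie in $B_R$ add up to a single current of range $R$. The others have total norm at most $CR^Ce^{-c\sqrt R}$. Therefore
\[
[w*v]_1\le\|w*v\|+o(1)\le(1+\delta)\sqrt\chi\,\|w\|_2+o(1).
\]
For fixed $R$ we have $|\hat w(k)|\sim|k|^n\|w\|_2^2$ as $k\to0$, uniformly in $e$. The claim follows from \eqref{eq:fourier} and \eqref{eq:decay}, applied to $w*v$.
\end{proof}

Let $y(s)=\hat\cC(k,s/D(k))/\chi$, a nonincreasing function with $y(0)=1$, and let $T=\log(1/\delta)$. We have $|\nk{U_tv}^2-\hat\cC(k,t)|\le3\delta\chi$. For small $k$, Claims \ref{cl:lower} and \ref{cl:sharp} therefore give
\[
y(s)\ge e^{-s}-\delta\quad(s\ge0),\qquad \int_0^Ty(s)\,ds\le(1+3\delta)\frac{D(k)}{D_0(k)}+3\delta T.
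\]
It follows that $D/D_0\ge1-C\delta T$, and that $\int_0^T|y(s)-e^{-s}|\,ds\le C\delta T$. Since $y$ is nonincreasing and $e^{-s}$ is $1$-Lipschitz, $\sup_s|y(s)-e^{-s}|\le C\sqrt{\delta T}$. As $\delta$ is arbitrary, this proves the asymptotics of $D$ and \eqref{eq:shapek}.

Now let $d<z$ and $A>1$. Write $\cC(x,t)$ as the inverse Fourier transform of $\hat\cC$, and split it and $p(x,t)$ according to whether $tD(k)\le A$. By homogeneity, the region $\{tD(k)\le A\}$ has volume at most $CA^{d/z}p(0,t)$, where $C$ depends only on $d$ and $m$. For large $t$ it contributes at most $CA^{d/z}\sqrt{\delta T}\,p(0,t)$ to the difference.

On the complement, use $\hat\cC(k,t)\le2\nk{U_tv}^2+2\nk{U_tu_r}^2$. The second term integrates to $2\|U_tu_r\|^2=o(t^{-d/z})$, by Claim \ref{cl:irrelevant} and because $Gg-u_r\in\cJ$. For $|k|>k_0$ the first term is $O(1/t)$. For $|k|\le k_0$ it is at most $C/(tD(k))$ by Claim \ref{cl:sharp}, with $C$ independent of $R$, and the same bound holds for $e^{-tD(k)}$. Its integral over $\{tD(k)>A\}$ is at most $CA^{d/z-1}p(0,t)$. Hence, for all large $R$,
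\[
\limsup_{t\to\infty}\,\sup_x\frac{|\cC(x,t)-\chi p(x,t)|}{p(0,t)}\le CA^{d/z}\sqrt{\delta T}+CA^{d/z-1}.
\]
Letting $\delta\to0$ and then $A\to\infty$ proves \eqref{eq:shapex}. \qed

\section{Further problems}

\begin{itemize}
\item Show that the errors in Theorem \ref{thm:shape} vanish for each fixed $R\ge R_0$. This seems to require a higher order version of Varadhan's characterization of closed forms, for degenerate rates.
\item Prove the upper bound in \eqref{eq:mainC} for $d\ge z$.
\item For $d\ge2$, find the rate at which $D$ vanishes as $\rho\to0$ at fixed range.
\item For $d=1$ and $m\ge2$, locate the freezing transition, and decide whether $D>0$ throughout the unfrozen phase.
\item Treat subsystem symmetries, where the charge of every row and column is conserved. A cube then contains far fewer disjoint gadgets at a given site, so cheaper multistep moves are needed.
\end{itemize}

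\end{document}
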